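# Memoryless Stabilization of Multi-Input Nonlinear Systems with Arbitrarily Long Input Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictor feedback stabilizes nonlinear systems with long input delays by storing the recent history of the inputs. We prove that this memory is not needed. If a forward complete system is globally stabilizable without delay by locally Lipschitz feedback, then for any known input delays, distinct and of any length, it is uniformly globally asymptotically stabilized by a locally Lipschitz law $U(t)=k(t,X(t))$. No growth or structural condition is imposed. The law depends on time through two frequencies, and an example shows that one is not enough in general. Any local exponential rate below the nominal one can be retained. If discontinuous laws are admitted, a memoryless stabilizer exists exactly when the delay-free system is asymptotically controllable, that is, whenever the delayed system can be stabilized at all.

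## I. Introduction

*a) Background and Motivation.* Predictor feedback is the general method for stabilizing systems with long input delays. It was developed for linear systems in [2], [3], for forward complete nonlinear systems in [4], and for nonlinear systems with a different delay in each input by Bekiaris-Liberis and Krstic [1]. These controllers are infinite-dimensional: they store the inputs that have not yet reached the plant and solve an integral equation driven by them.

Much subsequent work addresses this burden. Quadrature can destabilize the loop even for linear plants [5]. Numerical, sampled-data and learned predictors [6], [7] still store past inputs or samples. Sequential predictors [8], [9] replace the integral by a chain of delay equations, under global Lipschitz or input-to-state stability conditions.

The simplest alternative is a *memoryless* law, which uses only the present time and state. For general nonlinear systems, the available memoryless designs tolerate only a limited delay; see the account in [9, Sec. I]. Arbitrarily long delays have been handled for special classes, such as feedforward systems [10] and linear systems without exponentially unstable modes [11]. For unstable linear systems, periodic "act-and-wait" gains overcome the limitation [12]–[15]. These gains vanish regularly for a whole delay interval. A nonlinear plant may, however, need arbitrarily long to recover from such a pause, while an uncompensated solution may keep growing if the pauses are made rarer at large amplitudes.

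This leaves a basic question, which to our knowledge has been open: does global stabilization of a general nonlinear system with long input delays require memory?

*b) Contributions.* We show that it does not. Theorem 1 gives a locally Lipschitz memoryless global stabilizer under forward completeness and delay-free stabilizability alone. It covers every plant treated in [1]. Theorem 2 gives a necessary and sufficient condition, Theorem 3 recovers local exponential convergence, and Theorem 4 shows that the two frequencies in Theorem 1 cannot be reduced to one. What we give up, relative to [1], is exact recovery of the delay-free transient.

Three ingredients come from earlier work. Prediction along a closed-loop model is the idea of pseudo-predictors and closed-loop predictors [16], [17]. Emptying the delay lines by a pause is the idea of act-and-wait control [12]. The priority rule in Section IV is adapted from patchy feedback [18].

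The new idea is to place the pauses in the state space. We surround the origin by infinitely many shells on which the control vanishes. A solution that crosses such a shell outward empties its own delay lines. Its future is then determined by its present state, so a memoryless law can stop it. A quasi-periodic schedule moves the stopped solutions inward, one shell at a time.

*c) Organization.* Section II presents the design and Section III its analysis. Section IV characterizes memoryless stabilizability. Section V treats exponential convergence, and Section VI contains examples. The lemmas are proved in Appendix A.

*Notation.* The symbol $|\cdot|$ is the Euclidean norm for states and the maximum norm for inputs. We write $B(r)=\{X:|X|\le r\}$ and $\mathbb T=\mathbb R/\mathbb Z$. The classes $\mathcal K_\infty$ and $\mathcal{KL}$ have their usual meaning. For $\gamma\in\mathcal K_\infty$ and $l\in\mathbb Z$, $\gamma^l$ is the $l$-th iterate. We fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi_r(X)=\chi(|X|/r)$.

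## II. Multi-Input Nonlinear Systems with Distinct Delays and Memoryless Control Design

The plant is
$$\dot X(t)=f\big(X(t),U_1(t-D_1),\dots,U_m(t-D_m)\big),\tag{1}$$
where $f:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ is locally Lipschitz, $f(0,0)=0$, and $0<D_1\le\dots\le D_m=D$. We seek a control law
$$U(t)=k(t,X(t)),\qquad t\ge t_0.\tag{2}$$
The *actuator states* at time $t$ are the restrictions of $U_i$ to $[t-D_i,t)$. At the initial time $t_0$ they are arbitrary bounded Borel functions. We measure the full state by
$$\Omega(t)=\max\Big\{|X(t)|,\ \max_i\sup_{t-D_i\le s<t}|U_i(s)|\Big\}.\tag{3}$$

**Assumption 1.** The system $\dot X=f(X,v)$ is forward complete for locally bounded measurable inputs.

**Assumption 2.** There are $T>0$, $\beta_0\in\mathcal{KL}$ and a locally Lipschitz $\kappa(t,X)$, $T$-periodic in $t$ with $\kappa(t,0)=0$, such that the solutions of $\dot X=f(X,\kappa(t,X))$ satisfy $|X(t)|\le\beta_0(|X(s)|,t-s)$ for $t\ge s$.

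For time-invariant $\kappa$, any $T$ may be used. Assumption 1 is necessary for solutions to exist from all initial conditions, since no controller affects (1) before $t_0+D_1$. Conversely, under Assumption 1 the method of steps gives a unique global solution of (1), (2) for every locally bounded Borel $k$.

For a forward complete system, the states reachable in bounded time from a compact set, with inputs in a compact set, form a bounded set [19, Prop. 5.1]. Together with Gronwall's inequality near the origin, this lets us choose $\gamma\in\mathcal K_\infty$ such that, for all $r>0$, $\gamma(r)\ge2r$ and:

- **(G1)** If $\dot X=f(X,v)$, $|X(s)|\le r$ and $|v|\le r$, then $|X(t)|<\gamma(r)$ on $[s,s+D]$.
- **(G2)** $\beta_0(r,0)<\gamma(r)$.
- **(G3)** $|\kappa|\le\gamma(r)$ on $\mathbb R\times B(r)$.

Define the radii
$$a_j=\gamma^{12j}(1),\qquad b_j=\gamma^6(a_j),\qquad j\in\mathbb Z.\tag{4}$$
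Thus $a_{j+1}=\gamma^6(b_j)$. The radii tend to $\infty$ as $j\to\infty$ and to $0$ as $j\to-\infty$.

### A. Prediction Along a Model

A *model* is a bounded Borel function $\alpha:\mathbb R\times\mathbb R^n\to\mathbb R^m$ together with a Borel flow $\Phi$. This means that $t\mapsto\Phi(t,s,X)$, $t\ge s$, solves $\dot Y=f(Y,\alpha(t,Y))$ with $Y(s)=X$, and that
$$\Phi(t,r,\Phi(r,s,X))=\Phi(t,s,X),\qquad s\le r\le t.$$
A bounded locally Lipschitz $\alpha$ determines its flow. With each model we associate the memoryless law
$$\hat\alpha_i(t,X)=\alpha_i\big(t+D_i,\Phi(t+D_i,t,X)\big),\qquad i=1,\dots,m.\tag{5}$$
Property (G1) has the following consequence.

- **(Z)** If $\alpha$ vanishes on $B(\gamma^2(a))$, then a model trajectory starting in $B(\gamma(a))$ at time $s$ has zero input on $[s,s+D]$. In particular, $\hat\alpha$ vanishes on $B(\gamma(a))$.

### B. Holding and Transfer Models

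For each $j$ we use a *holding model* $\alpha^j$, which is the nominal law with a dead zone, and a *transfer model* $\nu^j$, in which the dead zone shrinks:
$$\alpha^j=\chi_{\gamma^4(a_j)}\big(1-\chi_{\gamma^2(a_j)}\big)\kappa,\tag{6}$$
$$\nu^j=\chi_{\gamma^4(a_j)}\big(1-\chi_{\gamma^2(b_{j-2})}\big)\Big(1-\chi\big(\tfrac{t}{4D}\big)\chi_{\gamma^2(a_j)}\Big)\kappa.\tag{7}$$
A trajectory of $\alpha^j$ is *admissible* if it starts in $B(\gamma(a_j))$. A trajectory of $\nu^j$ is *admissible* if it starts in $B(\gamma(a_j))$ no later than time $4D$, or in $B(\gamma(b_{j-2}))$ at any time.

**Lemma 1.** *The models (6), (7) have the following properties.*

- **(M1)** *Both are bounded by $b_j$. Moreover, $\alpha^j=0$ on $B(\gamma^2(a_j))$ and $\nu^j=0$ on $B(\gamma^2(b_{j-2}))$.*
- **(M2)** *The model $\alpha^j$ and its flow are invariant under the time shift $T$. We have $\nu^j=\alpha^j$ for $t<4D$, and their flows agree up to time $4D$.*
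- **(M3)** *Admissible trajectories of either model remain in $B(b_j/2)$.*
- **(M4)** *There is $L_j\ge5D$ such that, along admissible trajectories of $\nu^j$, the state and the input are bounded by $a_{j-1}$ for $t\ge L_j-D$.*

Let $\eta_j(t)$ vanish outside $[0,L_j]$, equal $1$ on $[D_1,L_j-D_1]$, and interpolate linearly in between. Set
$$h^j=\chi_{b_j/2}\,\hat\alpha^j,\qquad g^j=\chi_{b_j/2}\,\hat\nu^j,\qquad e^j=\eta_j\,(g^j-h^j-h^{j-1}).\tag{8}$$

### C. The Schedule and the Control Law

Fix an irrational number $\varrho$ and a phase $\vartheta\in\mathbb T$. The control law is
$$k(t,X)=\sum_{j\in\mathbb Z}h^j(t,X)+\sum_{j,q\in\mathbb Z}\mu_j(\vartheta+q\varrho)\,e^j(t-qT,X),\tag{9}$$
with functions $\mu_j:\mathbb T\to[0,1]$ chosen below. The first sum confines solutions and the second moves them inward.

When $\mu_j(\vartheta+q\varrho)>0$, we say that an *event of index $j$* occupies $[qT,qT+L_j]$. It is *in progress* on the interior of this interval. It is *full* if $\mu_j(\vartheta+q\varrho)=1$ and *partial* otherwise. Partial events arise because $\mu_j$ is continuous.

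**Lemma 2.** *There are smooth functions $\mu_j$ and constants $G_j$ such that, for every $\vartheta$:*

- **(S1)** *Distinct events whose indices differ by at most $3$ occupy disjoint intervals.*
- **(S2)** *Every closed interval of length $G_j$ contains a full event of index $j$.*
- **(S3)** *Distinct partial events with indices in $\{j,\dots,j+3\}$ start more than $G_j+G_{j+1}+G_{j+2}$ apart.*

We record the structure of (9). By (Z) and (M1), $h^j$ vanishes outside the shell $\gamma(a_j)<|X|<b_j$, while $g^j$ and $e^j$ vanish outside the shell $b_{j-2}<|X|<b_j$. Also $|h^j|,|g^j|\le b_j$. The shells of $e^j$ and $e^l$ meet only if $|j-l|\le1$, and then (S1) separates their events in time.

Hence, at each point, $k$ equals either one $h^l$ or, during an event of index $l$ and within its shell, a convex combination of $h^l+h^{l-1}$ and $g^l$. In particular, $|k|\le b_j$ on $B(b_j)$ unless an event of index $j+1$ is in progress. This gives:

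- **(P1)** If no event of index $j$ or $j+1$ is in progress, then $|k|\le a_j$ on $B(a_j)$, and $k=h^j$ for $a_j<|X|\le b_j$.
- **(P2)** During a full event of index $j$, with time measured from its start, $|k|\le b_{j-2}$ on $B(b_{j-2})$, and $k=(1-\eta_j)(h^j+h^{j-1})+\eta_jg^j$ for $b_{j-2}<|X|\le b_j$.

Evaluating $k$ at a point requires integrating at most two delay-free ODEs over an interval of length $D$.

## III. Stability Analysis Under Memoryless Feedback

**Theorem 1.** *Let Assumptions 1 and 2 hold, let the positive delays be arbitrary, and let $\varrho$ be irrational. There are $\beta\in\mathcal{KL}$ and a continuous $K:\mathbb T^2\times\mathbb R^n\to\mathbb R^m$, vanishing at $X=0$, with the following properties. For every $\vartheta$, the law (9) has the form*
$$k(t,X)=K\big(t/T,\ \vartheta+\varrho t/T,\ X\big)\tag{10}$$
*and is Lipschitz on $\mathbb R\times B(R)$ for every $R$. For every initial time and initial condition, the closed-loop system (1), (2) has a unique global solution, and*
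$$\Omega(t)\le\beta\big(\Omega(t_0),t-t_0\big),\qquad t\ge t_0.\tag{11}$$

Although the proof uses exact prediction, the resulting loop tolerates errors.

**Corollary 1.** *Let $R\ge\delta>0$. There are $\varepsilon,\tau,C>0$ with the following property. Replace $D_i$ in (1) by Borel functions $d_i(t)$ with $|d_i-D_i|\le\varepsilon$, and replace (2) by $U=k(t,X)+w(t)$ with $w$ Borel and $|w|\le\varepsilon$. If $X(t_0)$ and the inputs on $[t_0-2D,t_0)$ are bounded by $R$, then $X$ and $U$ are bounded by $C$ for $t\ge t_0$ and by $\delta$ for $t\ge t_0+\tau$.*

We deduce Theorem 1 from five further lemmas. Their proofs, and that of the corollary, are in Appendix A.

A solution of (1) is *synchronized with a model $\alpha$ at time $s$* if its actuator states are the inputs that the model is about to apply:
$$U_i(t-D_i)=\alpha_i\big(t,\Phi(t,s,X(s))\big),\qquad s\le t<s+D_i,\quad i=1,\dots,m.$$

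**Lemma 3.** *Suppose that a solution is synchronized with $\alpha$ at time $s$ and that $U(t)=\hat\alpha(t,X(t))$ on $[s,s')$. Then it is synchronized at every $t\in[s,s']$, and $X(t)=\Phi(t,s,X(s))$.*

The next lemma is the central observation: a solution cannot leave a dead zone without becoming synchronized.

**Lemma 4.** *Let the model $\alpha$ vanish on $B(\gamma^2(a))$. On $[s,s')$, suppose that $|U(t)|\le a$ when $|X(t)|\le a$, and that $U(t)=\hat\alpha(t,X(t))$ otherwise. Suppose that $\Omega(s)\le a$, or that the solution is synchronized at $s$. Then at each $t\in[s,s']$ one of the following holds:*

- **(L)** $\Omega(t)\le\gamma(a)$.
- **(H)** *The solution is synchronized at $t$, and $X(t)=\Phi(t,r,X(r))$ for some $r\in[s,t]$ with $r=s$ or $|X(r)|=\gamma(a)$.*

The remaining lemmas concern the law (9).

**Lemma 5.** *Suppose that $\Omega(s)\le a_j$ and that no event of index $j$ or $j+1$ is in progress at any time in $[s,s']$.*

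*(a) Then $\Omega\le b_j$ on $[s,s']$.*

*(b) If a full event of index $j$ starts at $s'$, then $\Omega(s'+L_j)\le a_{j-1}$.*

Call $s$ a *$j$-time* if $\Omega(s)\le a_j$ and no event of index $j$ or $j+1$ is in progress at $s$.

**Lemma 6.** *Put $\Delta_j=2G_j+G_{j+1}+G_{j+2}$. Every $j$-time $s$ is followed by a $(j-1)$-time $s'\in[s+D,s+\Delta_j]$ such that $\Omega\le b_{j+4}$ on $[s,s']$.*

**Lemma 7.** *The law (9) has the form and the regularity stated in Theorem 1.*

*Proof of Theorem 1.* Let $\Omega(t_0)\le a_j$. By (S1), at most one event with index in $\{j,\dots,j+3\}$ is in progress at $t_0$. Hence $t_0$ is a $j$-time or a $(j+2)$-time. Repeated use of Lemma 6 produces times with decreasing indices, and these times tend to infinity. It follows that $\Omega(t)\le b_{j+6}$ for all $t\ge t_0$ and that, for every $l\le j$,
$$\Omega(t)\le b_{l+4}\qquad\text{for } t\ge t_0+\Delta_{l+1}+\dots+\Delta_{j+2}.\tag{12}$$
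Choosing $j$ with $a_{j-1}<\Omega(t_0)\le a_j$, or letting $j\to-\infty$ if $\Omega(t_0)=0$, we obtain
$$\Omega(t)\le\gamma^{90}(\Omega(t_0)),\qquad t\ge t_0.\tag{13}$$
Estimates (12) and (13) are uniform global attractivity and uniform global stability, with constants independent of $t_0$ and $\vartheta$. They give (11) by the standard construction [19, Prop. 2.5]. Lemma 7 completes the proof. ∎

The proof of (11) uses the models only through (M1)–(M4), and it does not use their continuity. We exploit this next.

## IV. A Necessary and Sufficient Condition

Without delay, asymptotic controllability implies stabilizability by discontinuous feedback [18], [20]. The following theorem shows that delays do not change this, even when memory is forbidden. Closed-loop solutions are ordinary absolutely continuous solutions, and they are unique.

**Theorem 2.** *Let Assumption 1 hold and fix any positive delays. The following are equivalent.*

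*(a) There is $\beta_0\in\mathcal{KL}$ such that, for each $X_0$, some Borel input $v$ gives a solution of $\dot X=f(X,v)$, $X(0)=X_0$, with $\max\{|X(t)|,|v(t)|\}\le\beta_0(|X_0|,t)$ for $t\ge0$.*

*(b) There is $\beta\in\mathcal{KL}$ such that, for each initial condition of (1), some input, generated by any means, achieves (11).*

*(c) Some locally bounded Borel memoryless law of the form (10) achieves (11) for some $\beta\in\mathcal{KL}$.*

*Proof.* Clearly (c) implies (b). To obtain (a) from (b), start with zero actuator states and put $v_i(t)=U_i(t-D_i)$.

Assume (a). Take $T=D$, and choose $\gamma$ with $\gamma(r)\ge 2r$, (G1) and (G2). It suffices to construct models satisfying (M1)–(M4).

*Step 1: Models from lists.* A *piece* consists of a bounded Borel input $v$ on $[0,T]$ and a closed set $W\subset[0,T]\times\mathbb R^n$ that is forward invariant under $\dot X=f(X,v(t))$. Given a finite ordered list of pieces, append the whole space with zero input. For $0\le t<T$, let $\alpha(t,X)=v(t)$, where $v$ belongs to the first piece containing $(t,X)$. Extend $\alpha$ periodically.

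To define the flow, follow this input until the period ends or the trajectory first meets an earlier piece, and then apply the rule again. Earlier pieces are closed, so each stage has positive length. The position in the list decreases at each switch within a period, so there are finitely many switches. The rule depends only on the current $(t,X)$, which gives the flow property. Entrance times into closed sets are Borel functions of the initial point, so the flow is Borel.

*Step 2: Steering lists.* Given $R>r>0$, choose an integer $N\ge1$ with $\beta_0(R,NT)<r$. For $X_0\in B(R)$, the input in (a) is bounded by $\gamma(R)$. It keeps the state in the interior of $B(\gamma(R))$ and puts it in the interior of $B(r)$ at time $NT$. By continuous dependence, the same input does this on $[0,NT]$ for a closed ball of initial states around $X_0$. Finitely many such balls cover $B(R)$.

Cut each resulting compact tube of trajectories into $N$ periods and translate these to $[0,T]$. List the pieces in increasing order of the number of periods remaining, and call the list $\mathcal P(R,r)$. Its states and inputs are bounded by $\gamma(R)$, and its sections at time $0$ cover $B(R)$. The section at time $T$ of each piece lies in $B(r)$ or in the section at time $0$ of an earlier piece.

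*Step 3: Dead zones.* For $c>0$, let $Z(c)$ be the zero-input piece formed by all points reached from $[0,T]\times B(\gamma^2(c))$. It is compact, and by (G1) its states lie in $B(\gamma^3(c))$. Let $\mathcal L(c)$ be $Z(c)$ followed by $\mathcal P(\gamma^3(c),\gamma^2(c))$.

The model of any list beginning with $\mathcal L(c)$ vanishes on $B(\gamma^2(c))$. By Step 2, the periodically extended union of the pieces of $\mathcal L(c)$ is forward invariant for this model. The union contains $B(\gamma^2(c))$ at all times, and on it the state and the input are bounded by $\gamma^4(c)$.

*Step 4: The two models.* Let $\alpha^j$ be the model of $\mathcal L(a_j)$. Let $\nu^j$ follow $\alpha^j$ before time $4D=4T$. From then on, let it follow the model of the list
$$\mathcal L(b_{j-2}),\quad \mathcal P\big(\gamma^4(a_j),\gamma^2(b_{j-2})\big).$$
An admissible trajectory of $\nu^j$ that starts by time $4D$ is in $B(\gamma^4(a_j))$ at that time. It then stays in the listed pieces, and its position in the list decreases at every period until it enters a piece of $\mathcal L(b_{j-2})$. An admissible trajectory that starts later is in such a piece from the outset. Since $\gamma^5(a_j)\le b_j/2$ and $\gamma^4(b_{j-2})\le a_{j-1}$, properties (M1)–(M4) follow. ∎

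We make no robustness claim for this discontinuous law.

## V. Exponential Convergence

The law (9) can be slow near the origin. If the nominal loop converges exponentially, this can be repaired.

**Theorem 3.** *Let Assumptions 1 and 2 hold. Suppose that the nominal solutions satisfy $|X(t)|\le Me^{-\lambda(t-s)}|X(s)|$ for all $t\ge s$ and all $X(s)$ in a fixed neighborhood of the origin. Let $0<\lambda'<\lambda$. There is a memoryless law with the properties in Theorem 1, with $(T,\varrho)$ replaced by $(NT,N\varrho)$ for some integer $N\ge1$, such that for every $R$ there is $M_R$ with*
$$\Omega(t)\le M_R\,e^{-\lambda'(t-t_0)}\,\Omega(t_0)\qquad\text{whenever }\Omega(t_0)\le R.\tag{14}$$

*Proof. Step 1: A local act-and-wait law.* Fix $\lambda''\in(\lambda',\lambda)$ and a large multiple $P$ of $T$. Let $\zeta_0$ be $P$-periodic, equal to $0$ on $[0,D]$ and to $1$ on $[2D,P-D]$, and linear in between. Consider the model $\alpha=\zeta_0\chi_1\kappa$, which is bounded by $\gamma(2)\le b_0$.

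Under $U=\hat\alpha(t,X)$, the actuator states vanish at every time $qP\ge t_0+D$, $q\in\mathbb Z$. The solution is then synchronized, and by Lemma 3 it follows the model from then on.

Near the origin, one period of the model multiplies $|X|$ by at most $Me^{-\lambda(P-3D)}e^{3\ell D}$, with $\ell$ independent of $P$. Fix $P$ so that this is at most $e^{-\lambda''P}$. With Gronwall's inequality we obtain $M_1\ge1$ and $\delta\in(0,1/M_1]$ such that, under $\hat\alpha$,
$$\Omega(t)\le M_1e^{-\lambda''(t-s)}\Omega(s)\qquad\text{if }\Omega(s)\le\delta.\tag{15}$$

*Step 2: Combining the laws.* For any continuous $\zeta:\mathbb R\to[0,1]$, put
$$k'=k+\zeta(t)\chi_1(X)(\hat\alpha-k).$$
This changes $k$ only in $B(b_0)$, by a convex combination with a function bounded by $b_0$. Hence (P1), (P2) and Lemmas 5 and 6 remain valid for $j\ge2$. Every $1$-time is a $2$-time or a $4$-time, by (S1). Thus solutions with $\Omega(t_0)\le R$ are uniformly bounded, and they satisfy $\Omega\le b_8$ after a time that depends only on $R$.

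Moreover, $|k'|/|X|$ is bounded on $B(1)\setminus\{0\}$ independently of $\zeta$. So there are $M_2\ge1$ and $\ell'>0$, independent of $\zeta$, with
$$\Omega(t)\le M_2e^{\ell'(t-s)}\Omega(s)\tag{16}$$
as long as the right-hand side is at most $1$.

*Step 3: Time sharing.* With $\beta$ from Theorem 1, choose $A>0$ such that $M_2e^{\ell'D}\beta(b_8,A)\le\delta$. Then choose a multiple $P'>A+2D$ of $P$ such that
$$M_1M_2\,e^{-\lambda''(P'-A-2D)}e^{\ell'(A+2D)}\le e^{-\lambda'P'}.\tag{17}$$
Let $\zeta$ be $P'$-periodic, equal to $0$ on $[0,A]$ and to $1$ on $[A+D,P'-D]$, and linear in between. Put $t_q=qP'+A+D$.

If $\Omega(qP')\le b_8$, then (11) on $[qP',qP'+A]$ and (16) give $\Omega(t_q)\le\delta$. If $\Omega(t_q)\le\delta$, then (15) keeps the state in $B(1)$ while $\zeta=1$, and there $k'=\hat\alpha$. Hence (15)–(17) give $\Omega(t_{q+1})\le e^{-\lambda'P'}\Omega(t_q)$.

For small initial conditions, use (16) up to the first $t_q$ to obtain (14). The other initial conditions with $\Omega(t_0)\le R$ reach $\Omega(t_q)\le\delta$ in uniformly bounded time and with uniformly bounded amplitude, which again gives (14). Finally, (14) implies an estimate of the form (11), and $k'$ has the required form with $N=P'/T$. ∎

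## VI. Examples

### A. A Plant That Requires Two Frequencies

Consider the scalar system
$$\dot X(t)=-X(t)^3+|U(t-D)-X(t)|.\tag{18}$$
Assumptions 1 and 2 hold with $\kappa(X)=X$ and $\beta_0(r,t)=r/\sqrt{1+2r^2t}$. Theorem 1 applies for every $D$, and one may take $\gamma(r)=2e^Dr$.

**Theorem 4.** *Let $D>1$. No law (2) that is locally Lipschitz in $(t,X)$ and periodic in $t$ achieves an estimate (11) for (18). In particular, no locally Lipschitz time-invariant law does.*

*Proof.* Suppose that $k$ is such a law, with period $T$. Let $\ell>0$ be a Lipschitz constant of $k$ on $\mathbb R\times[0,1]$, and put $S=T+D$. Since $\dot X\ge-X^3$, positive solutions stay positive.

*Step 1: The law must be close to $\kappa$.* Take the solution with $X(0)=1$ and zero actuator state. For $0<r<1$, let $t_1$ be the last time at which $X=r$. On $[t_1,t_1+S]$ we have $r-Sr^3\le X\le r$. Integrating (18) gives
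$$\int_{t_1}^{t_1+S}|U(t-D)-X(t)|\,dt\le Sr^3.$$
For $t\in[t_1,t_1+T]$,
$$|k(t,r)-r|\le\ell\,|r-X(t)|+|U(t)-X(t+D)|+|X(t+D)-r|.$$
By periodicity, $\int_0^T|k(t,r)-r|\,dt=O(r^3)$. A nonnegative $T$-periodic $\ell$-Lipschitz function with maximum $H$ has integral at least $\min\{H^2/(2\ell),HT/2\}$ over a period. Therefore
$$\sup_t|k(t,r)-r|=O(r^{3/2})\qquad\text{as }r\downarrow0.\tag{19}$$

*Step 2: Such a law is destabilizing.* Since $D>1$, there are $\lambda,\epsilon>0$ with
$$\lambda<1-\epsilon-(1+\epsilon)e^{-\lambda D}.$$
By (19), choose $r_0>0$ with $r_0^2\le\epsilon$ and $k(t,r)\le(1+\epsilon)r$ for $0<r\le r_0$.

Start from any $X(0)\in(0,r_0)$ with zero actuator state. We claim that the right derivative satisfies $\dot X>\lambda X$ until $X$ reaches $r_0$. On $[0,D)$ this follows from $\dot X=X-X^3$. At a first time $t\ge D$ of failure we would have $X(t-D)\le e^{-\lambda D}X(t)$, and so
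$$\dot X(t)\ge(1-\epsilon)X(t)-(1+\epsilon)X(t-D)>\lambda X(t),$$
a contradiction. Thus arbitrarily small initial conditions reach $r_0$, which contradicts (11). ∎

### B. The Nonholonomic Unicycle

The unicycle is forward complete, and Pomet's smooth $2\pi$-periodic law [21] satisfies Assumption 2. In [1, Sec. V] this law is combined with predictors when the turning rate has the shorter delay. For the opposite order, it is shown there that closing the speed loop alone can cause finite escape.

Theorem 1 applies to both orders, because our models scale all the inputs together. With memory, one could also handle the opposite order by artificially lengthening the shorter delay. The law (9) needs no such buffer.

## VII. Conclusions

For forward complete plants with known constant input delays, whatever can be globally stabilized can be stabilized from the present state and a clock. Under a Lipschitz nominal law, two oscillators replace the infinite-dimensional state of the predictor, and within the Lipschitz class two are needed in general.

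The radii and waiting times in our construction are conservative, and large transients may be slow. The best transient achievable without memory remains to be determined. We also leave open whether a continuous but non-Lipschitz periodic law always exists, and how much knowledge of the delays a memoryless law requires.

## Appendix A

### Proof of Lemma 1

Both models vanish outside $B(\gamma^5(a_j))$, so (G3) bounds them by $b_j$. The rest of (M1) is immediate. For $t\le4D$, the third factor in (7) vanishes unless $|X|>\gamma^2(a_j)$, and there the second factor equals $1$. This and the periodicity of $\kappa$ give (M2).

Both models equal $\kappa$ for $\gamma^3(a_j)\le|X|\le\gamma^4(a_j)$. By (G2), no trajectory crosses this shell outward. Admissible trajectories therefore remain in $B(\gamma^4(a_j))$, which gives (M3).

Put $c=b_{j-2}$. For $t\ge8D$ we have $\nu^j=\kappa$ on $\gamma^3(c)\le|X|\le\gamma^4(a_j)$. Choose $\tau_j$ with $\beta_0(\gamma^4(a_j),\tau_j)\le\gamma^3(c)$. An admissible trajectory that starts by time $8D$ is in $B(\gamma^3(c))$ at some time in $[8D,8D+\tau_j]$. One that starts later begins in that ball. Thereafter (G2) keeps the state in $B(\gamma^4(c))$, and (G3) bounds the input by $\gamma^5(c)\le a_{j-1}$. So (M4) holds with $L_j=9D+\tau_j$. ∎

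### Proof of Lemma 2

We use the following fact. If finitely many conditions $p+q\varrho\ne p'$ hold for points $p,p'\in\mathbb T$ and integers $q$, then they persist when $p$ and $p'$ vary in sufficiently short arcs.

Choose points $p_j$ on pairwise distinct orbits of the rotation by $\varrho$. Choose open arcs $I_j\ni p_j$ such that
$$(I_j+q\varrho)\cap I_l=\emptyset\quad\text{if }|j-l|\le3,\quad |q|T\le\max\{L_j,L_l\},\quad (l,q)\ne(j,0).$$
This is possible because $\varrho$ is irrational and each arc occurs in finitely many conditions. Any functions $\mu_j$ supported in $I_j$ then satisfy (S1).

Orbits are countable. We can therefore choose nondegenerate closed arcs $J_j\subset I_j$ such that all their endpoints lie on pairwise distinct orbits. Every orbit of an irrational rotation visits the middle third of $J_j$ with gaps bounded by some $Q_j$, independent of the orbit. If $\mu_j=1$ on this third, (S2) holds with $G_j=Q_jT+L_j$.

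Finally, let $\mu_j$ vanish outside $J_j$ and equal $1$ on $J_j$ except on two short arcs at its endpoints. The numbers $G_j$ are already fixed. Property (S3) imposes finitely many disjointness conditions of the above kind on each short arc, so it holds when these arcs are short enough. ∎

### Proof of Lemma 3

Put $Y(t)=\Phi(t,s,X(s))$ and $v(t)=\alpha(t,Y(t))$. Suppose that $X=Y$ on $[s,t_1]$, where $t_1\le s'$; this holds for $t_1=s$. By (5) and the flow property, $U_i(t)=v_i(t+D_i)$ on $[s,t_1)$. Together with synchronization at $s$, this gives
$$U_i(t-D_i)=v_i(t),\qquad s\le t<t_1+D_i.$$
Hence the solution is synchronized throughout $[s,t_1]$. By uniqueness for the ODE with input $v$, we have $X=Y$ on $[s,t_1+D_1]$. Induction completes the proof. ∎

### Proof of Lemma 4

By (Z), when $|X|\le\gamma(a)$ the solution is synchronized if and only if its actuator states vanish. We divide $[s,s']$ into low and high phases.

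A *low phase* starts at a time $s_0$ with $\Omega(s_0)\le a$. It ends at the first time $s_1$, if there is one, at which $|X|=\gamma(a)$. During it $|U|\le a$, and by (Z), $U=0$ whenever $|X|>a$. So (L) holds throughout the phase.

If the phase ends, let $r$ be the last time in $[s_0,s_1]$ with $|X(r)|\le a$. The inputs reaching the plant on $[r,s_1]$ are bounded by $a$, so (G1) gives $s_1-r>D$. Therefore $U=0$ on $[s_1-D,s_1)$, and the solution is synchronized at $s_1$.

A *high phase* starts with the solution synchronized and ends at the first time, if there is one, at which $|X|\le a$. By Lemma 3, (H) holds throughout it. At its end the solution is synchronized and $|X|\le a$. The actuator states thus vanish, $\Omega\le a$, and a low phase starts.

By hypothesis, one of the two phases starts at $s$. Each completed low phase lasts longer than $D$, so the phases cannot accumulate. ∎

### Proof of Lemma 5

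(a) Consider the auxiliary law equal to $k$ on $B(a_j)$ and to $\hat\alpha^j$ elsewhere, and its solution from the same data at $s$. By (P1), Lemma 4 applies with $a=a_j$. In case (H) the solution lies on an admissible trajectory of $\alpha^j$. By (M1) and (M3), both cases give $|X|\le b_j/2$ and $\Omega\le b_j$. The auxiliary law equals $k$ on $B(b_j/2)$, so the auxiliary solution is the actual one.

(b) Shift time by a multiple of $T$ so that $s'=0$, and put $c=b_{j-2}$.

*Step 1: Emptying the delay lines.* By (M2), $g^j=h^j$ for $t<3D$. Hence, by (P2), the conclusion of (P1) persists on $[0,3D)$. The proof of (a) shows that (L) or (H) holds on $[s,3D]$, for the model $\alpha^j$ and $a=a_j$.

We claim that at some time $s_*\in[D,3D]$, either $\Omega(s_*)\le c$, or the solution is synchronized with $\nu^j$ and lies on an admissible trajectory of $\nu^j$.

If (H) holds at some time in $[D,3D]$, the claim follows from (M2). Otherwise $|X|\le\gamma(a_j)$ on $[D,3D]$. There $\eta_j=1$, so on $[D,3D)$ property (P2) gives $|U|\le c$, with $U=0$ whenever $|X|>c$. Two cases remain.

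- If $|X(s_*)|\le c$ for some $s_*\in[2D,3D]$, then $\Omega(s_*)\le c$.
- If not, then $U=0$ on $[2D,3D)$. By (Z) and (M2), the solution is synchronized with $\nu^j$ at $s_*=3D$, and the model trajectory starting there is admissible.

*Step 2: Transfer.* On $[s_*,L_j]$, consider the auxiliary law equal to $k$ on $B(c)$ and to $\hat\nu^j$ elsewhere. Apply Lemma 4, with the model $\nu^j$ and $a=c$, to its solution from the same data at $s_*$. In case (H) this solution lies on an admissible trajectory. By (M3) it stays in $B(b_j/2)$. By (M4) and $\gamma(c)\le a_{j-1}$, it satisfies
$$\Omega\le a_{j-1}\qquad\text{on }[L_j-D_1,L_j].\tag{A.1}$$
Since $\eta_j=1$ on $[s_*,L_j-D_1]$, property (P2) shows that the actual and auxiliary solutions coincide on that interval.

*Step 3: End of the event.* Inputs issued after $L_j-D_1$ do not reach the plant before $L_j$. Hence the two solutions have the same $X$ up to time $L_j$. On $[L_j-D_1,L_j]$ this state lies in $B(a_{j-1})$, where $h^j=h^{j-1}=0$. By (P2), the actual input there equals the auxiliary input or $\eta_j$ times it. So (A.1) also holds for the actual solution. ∎

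### Proof of Lemma 6

*Step 1.* Let $s$ be an $l$-time. Consider the first event of index $l$ or $l+1$ that starts at or after $s$. By Lemma 5(a), $\Omega\le b_l$ up to its start. By (S1), no event of index $l+2$ or $l+3$ meets it. Its start is therefore an $(l+2)$-time, and Lemma 5(a) gives $\Omega\le b_{l+2}$ throughout the event.

If the event is full and has index $l+1$, its start is also an $(l+1)$-time. By Lemma 5(b) and (S1), its end is an $l$-time, and we repeat the argument. If it is full and has index $l$, its end is an $(l-1)$-time.

By (S2), within $[s,s+G_l]$ and with $\Omega\le b_{l+2}$ throughout, we thus reach one of the following:

1. an $(l-1)$-time that ends a full event of index $l$ started at or after $s$;
2. an $(l+2)$-time that starts a partial event of index $l$ or $l+1$.

*Step 2.* Apply Step 1 with $l=j$. In the first case we are done. In the second, we have a $(j+2)$-time $s_1\le s+G_j$ that starts a partial event of index $j$ or $j+1$. By (S3), no other partial event with index in $\{j,\dots,j+3\}$ starts in
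$$[s_1,\ s_1+G_{j+2}+G_{j+1}+G_j].$$
Apply Step 1 successively with $l=j+2$, $j+1$ and $j$. The first application ignores events of index $j$ and $j+1$, and it ends strictly after $s_1$. Hence the first case occurs all three times. We reach a $(j-1)$-time by $s+\Delta_j$, with $\Omega\le b_{j+4}$ throughout. At least one whole event has elapsed, so $s'\ge s+D$. ∎

### Proof of Lemma 7

Define
$$K(\theta_1,\theta_2,X)=\sum_jh^j(T\theta_1,X)+\sum_{j,q}\mu_j\big(\theta_2-\varrho(\theta_1-q)\big)\,e^j\big(T(\theta_1-q),X\big).$$
This function is $1$-periodic in $\theta_1$ and $\theta_2$, and it satisfies (10). The sums are locally finite for $X\ne0$. The structure recorded in Section II-C gives $|K|\le b_{j+1}$ on $B(b_j)$. So $K$ is continuous and vanishes at $X=0$.

Each $h^j$ and $e^j$ is Lipschitz, and only finitely many indices $j>0$ matter on a given ball. It remains to bound the Lipschitz constants uniformly for $j\le0$.

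Every scalar cutoff factor $\phi$ in (6)–(8) satisfies
$$0\le\phi\le1,\qquad|\partial_t\phi|\le C,\qquad|\partial_X\phi|\le C/|X|$$
almost everywhere, with $C$ independent of $j$. On $\mathbb R\times B(b_0)$, multiplying a Lipschitz function that vanishes at $X=0$ by such a factor increases its Lipschitz constant by at most a fixed multiple.

The models with $j\le0$ therefore have a common Lipschitz constant. Their trajectories from $B(b_0)$ stay in $B(\gamma(b_0))$ for time $D$. By Gronwall's inequality, the maps $(t,X)\mapsto\Phi(t+D_i,t,X)$ have a common Lipschitz constant on $\mathbb R\times B(b_0)$. The same then holds for $\hat\alpha^j$, $\hat\nu^j$, $h^j$ and $e^j$.

Near any point with $X\ne0$, the number of nonzero terms in (9) is bounded by an absolute constant. Together with continuity at $X=0$, this proves that $k$ is Lipschitz on each $\mathbb R\times B(R)$. ∎

### Proof of Corollary 1

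Let $\varepsilon\le\min\{1,D_1/2\}$. Using (G1) in steps of length $D_1/2$, we bound $X$, $\dot X$ and $U$ on any interval $[t_0,t_0+\tau']$ by a constant depending only on $R$ and $\tau'$.

Put $V_i(t)=U_i\big(t+D_i-d_i(t+D_i)\big)$. Then $(X,V)$ solves (1) with the nominal delays. At $t_1=t_0+D$, its norm (3) is bounded by some $R_1$ depending only on $R$. Choose $\tau\ge3D$ with $\beta(R_1,\tau-3D)\le\delta/2$.

Since $k$ and $X$ are Lipschitz, $V(t)=k(t,X(t))+O(\varepsilon)$ on $[t_1,t_0+2\tau]$, uniformly over all the data. By Gronwall's inequality, $X$ and $U$ differ there by $O(\varepsilon)$ from the unperturbed closed-loop solution that has the data of $(X,V)$ at $t_1$. For small $\varepsilon$, estimate (11) therefore gives $|X|,|U|\le\delta$ on $[t_0+\tau-2D,\ t_0+2\tau]$. Since $\delta\le R$, the argument can be repeated from $t_0+\tau$, $t_0+2\tau$, and so on. ∎
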